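\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Cx}{\mathbf C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\IN}{\operatorname{IN}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Differential recursion and polynomial space}
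\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore's real primitive recursive functions are generated from $0$, $1$ and $-1$ by composing functions and solving differential equations. Kawamura showed that they do not correspond to Shannon's analog computer, as had been claimed. We show that they correspond to a digital complexity class: the sets that can be read off the binary digits of their constants are exactly those in $\PSPACE$. If one starts from rational functions and may only compose and integrate, one obtains exactly the counting hierarchy $\CH$. Neither function class involves a resource bound, a limit operator or a non-analytic function. In particular, a closed expression in $+$, $-$, $\times$, $\div$ and $\int_0^1$ can have $\NP$-complete digits. We also give an explicit family of linear differential equations with elementary coefficients, almost none of which can be solved by definite integrals unless $\CH=\PSPACE$.
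\end{abstract}

\section{Introduction}

A basic question about analog computation is how its power compares with that of digital machines. The classical analog model is Shannon's General Purpose Analog Computer~\cite{Sha}, whose outputs are, locally, the differentially algebraic functions. Moore~\cite{Moo} proposed a recursion theory for such devices, in which solving an initial value problem takes the place of primitive recursion. Kawamura~\cite{Kaw} made the resulting class of \emph{real primitive recursive} functions precise and refuted Moore's claim that its members are differentially algebraic. This left the class without a counterpart among other models.

Connections between differential equations and complexity classes have since been found in two ways. One is to change the class, for instance by adding a non-analytic basic function and allowing only linear equations~\cite{CMC,BH}. The other is to let a system run for a time that depends on the input, and to bound its resources explicitly~\cite{BGP,BGGP}. We leave the class as it is and ask what it can compute with no input at all. Each of its constants is the result of a fixed analytic process on a compact domain, and we ask what the digits of these constants can contain.

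\begin{definition}
A real number $\xi$ \emph{encodes} a set $A\subseteq\N$ if there is a polynomial-time computable $\lambda\colon\N\to\N$ such that for every $a\in\N$,
\[
a\in A\iff\lfloor 2^{\lambda(a)}\xi\rfloor\text{ is odd},
\qquad\text{and}\qquad
\operatorname{dist}\bigl(2^{\lambda(a)}\xi,\Z\bigr)\ge\tfrac14 .
\]
Here $a$ and $\lambda(a)$ are written in binary.
\end{definition}

Thus the answer for $a$ is the $\lambda(a)$th binary digit of $\xi$. The second condition says that this digit does not hinge on a long carry.

Kawamura's counterexample is an integral depending on a parameter, so it is natural to separate integration from the solution of general equations. We call \emph{quadrature functions} those built from rational functions over $\Q$ by composition and by integration over $[0,1]$. Locally they include the elementary functions, and they are closed under contour integration and inversion (Lemma~\ref{lem:local}). Our main result determines the power of both classes.

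\begin{theorem}\label{thm:main}
Let $A\subseteq\N$.
\begin{enumerate}
\item $A$ is encoded by a real primitive recursive constant if and only if $A\in\PSPACE$.
\item $A$ is encoded by a quadrature constant if and only if $A\in\CH$.
\end{enumerate}
\end{theorem}

Here $\CH=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots$ is the counting hierarchy. The \emph{digit set} of $\xi$ is $\{N\in\N\mid\lfloor2^N\xi\rfloor\text{ is odd}\}$. The digit sets of $\pi$ and of algebraic numbers lie in $\CH$, and proving any hardness for an algebraic irrational is an open problem~\cite{DP,ABDP}. For nested integrals we do obtain hardness.

\begin{corollary}\label{cor:complete}
There is a quadrature constant whose digit set is $\NP$-complete, and a real primitive recursive constant whose digit set is $\PSPACE$-complete.
\end{corollary}

Part (b) of Theorem~\ref{thm:main} comes from a sharper statement about uniform constant-depth threshold circuits.

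\begin{theorem}\label{thm:tc}
A sequence $c\colon\N\to\Z$ is computable in uniform $\TC$, with $n$ in unary and $c(n)$ in binary, if and only if for some integer $l\ge1$ the series $\sum_n c(n)z^{n^l}$ converges to a quadrature function near $0$.
\end{theorem}

For part (a), a single linear system suffices to get from $\CH$ to $\PSPACE$. For parameters $x=(x_0,\dots,x_7)$ and $s=1,2$, let
\begin{equation}\label{eq:u}
u_s(t)=x_0\exp\bigl(x_1\cos(x_3t^2+x_4t)+x_2\cos(x_5t+x_{5+s})\bigr).
\end{equation}
The Frenet equations of a space curve with curvature $u_1$ and torsion $u_2$ are
\begin{equation}\label{eq:frenet}
Y'=(u_1X_1+u_2X_2)Y,\qquad
X_1=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix},\quad
X_2=\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix}.
\end{equation}
Let $Y(t,x)$ be the solution with $Y(0,x)=I$, and let $\Phi(x)$ be the upper left entry of $Y(1,x)$. It is an entire function.

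\begin{theorem}\label{thm:frenet}
Suppose that $\CH\ne\PSPACE$. Then $\Phi$ does not agree with a quadrature function on any nonempty open set. Moreover, for almost every $x\in\R^8$, there is no interval on which \eqref{eq:frenet} has a fundamental matrix $t\mapsto f(t,c)$ with $f$ a quadrature function and $c$ a vector of arbitrary real constants.
\end{theorem}

Section~\ref{sec:quad} develops an arithmetic of Taylor coefficients and proves Theorems \ref{thm:main}(b) and~\ref{thm:tc}. Section~\ref{sec:rpr} shows how the Taylor coefficients of $\Phi$ simulate polynomial space and proves the remaining results. Section~\ref{sec:related} discusses related work. The known theorems we use are stated in Appendix~\ref{sec:old}.

\paragraph{Function classes}
Our real functions $f\colon{\subseteq}\,\R^m\to\R^n$ are analytic with open domain. Juxtaposition (forming tuples) and composition are defined wherever all their ingredients are. \emph{Differential recursion} yields the function $\DR(f,g)$ that maps $(v,t)$ to $h(t)$, where $h$ is the maximal solution of
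\[
h(0)=f(v),\qquad h'(t)=g(v,t,h(t)).
\]
The real primitive recursive functions form the least class that contains the constants $0$, $1$, $-1$ and is closed under these three operators. They are analytic with open domain, and they include projections, addition, multiplication, $\exp$, $\sin$, $\cos$, and the reciprocal on $(0,\infty)$~\cite[Section~3.2]{Kaw}.

Let $(\IN f)(x)=\int_0^1f(x,t)\dd t$, defined when $\{x\}\times[0,1]\subseteq\operatorname{dom}f$. All our integrals are therefore proper. A class is \emph{closed} if it contains the polynomials over $\Q$ and the reciprocal on $\R\setminus\{0\}$, and is closed under juxtaposition, composition and $\IN$. The quadrature functions form the least closed class $\cQ$. The real primitive recursive functions also form a closed class, because $1/x=x\cdot(1/x^2)$ and $(\IN f)(x)=\DR(0,f)(x,1)$. A \emph{constant} of a class is the value of one of its members at a rational point.

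\paragraph{Arrays}
An \emph{array} is a real-valued function on $\N^k$, where $0\in\N$. We write $[R]$ for the $0$--$1$ array of a relation $R$. Whenever an array or relation is said to be in $\TC$ or $\NC$, its arguments are written in unary and its values in binary. For $\CH$ and $\PSPACE$, arguments are in binary. Circuits are DLOGTIME-uniform.

\section{Quadrature functions}\label{sec:quad}

In this section $\cK$ is an arbitrary closed class.

\subsection{Local operations}

A function is \emph{in $\cK$ at $p$} if it agrees with a member of $\cK$ on a neighbourhood of $p$. We apply this to holomorphic functions by identifying $\Cx$ with $\R^2$. The property is preserved by composition and by real and complex arithmetic. A \emph{contour} is a polygonal path with vertices in $\Q+i\Q$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $f$ is in $\cK$ at every point of $\{p\}\times[0,1]$, then $\IN f$ is in $\cK$ at $p$. The same holds for integrals along contours.
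\item If a holomorphic function $F(x,\zeta)$, $\zeta\in\Cx$, is in $\cK$ at $(p,\zeta_0)$, so are its partial derivatives. If $\zeta_0$ is a simple zero of $F(p,\cdot)$, the implicit function $\zeta(x)$ through $(p,\zeta_0)$ is in $\cK$ at $p$.
\item The functions $\exp$, $\sin$, $\cos$ and all branches of the logarithm and the square root are in $\cK$ wherever they are holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By compactness there is $r$ such that $f$ agrees with a single member of $\cK$ near each set $\{p\}\times[j/r,(j+1)/r]$. Rescale these intervals and add the $r$ integrals. A contour is treated edge by edge. In particular, $2\pi i=\oint\mathrm d\zeta/\zeta$ is a constant of $\cK$.

(b) For derivatives use Cauchy's formula. The implicit function is $(2\pi i)^{-1}\oint\zeta\,(\partial_\zeta F/F)\dd\zeta$, taken over a small square contour around $\zeta_0$.

(c) A branch of $\log z$ near $z_0$ is the integral of $1/\zeta$ along a contour from $1$ to a point near $z_0$, followed by a segment to $z$. Now use (b) to get $\exp$, and from it the others.
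\end{proof}

The only arithmetic we need to start with is the relation $b=a^2$. It comes from elliptic integrals.

\begin{lemma}\label{lem:theta}
The holomorphic function $\sum_{n\ge0}x^nq^{n^2}$ is in $\cK$ at $(0,0)$.
\end{lemma}

\begin{proof}
We use the notation of Theorem~\ref{old:jacobi}. By Lemma~\ref{lem:local}, the holomorphic extensions of $F$, $E$ and the right-hand side of \eqref{eq:jacobi} are in $\cK$ at $(\varphi,m)=(\varphi_0,0)$ for each real $\varphi_0$. By \eqref{eq:nome},
\[
q=\frac m{16}\exp\int_0^m h(s)\dd s,\qquad
h(s)=\frac1s\Bigl(\frac{\pi^2}{4(1-s)F_0(s)^2}-1\Bigr).
\]
The singularity of $h$ at $0$ is removable, so $h$ is in $\cK$ there by Cauchy's formula. By Lemma~\ref{lem:local}(b) we can solve for $m$ in terms of $q$ near $0$. We can also solve $v=\pi F(\varphi,m)/(2F_0(m))$ for $\varphi$, since this equation reads $v=\varphi$ at $m=0$. So by \eqref{eq:jacobi} and the identity theorem, $\vartheta(v,q)$ is in $\cK$ at $(v,0)$ for every real $v$. Finally,
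\[
\sum_{n\ge0}x^nq^{n^2}=\int_0^1\frac{\vartheta(\pi t,q)}{1+xe^{-2\pi it}}\dd t.\qedhere
\]
\end{proof}

\subsection{Arithmetic on Taylor coefficients}

An array $c$ on $\N^k$ is a \emph{$\cK$-array} if its generating function $\sum_nc(n)x^n$ converges near the origin of $\Cx^k$ and is in $\cK$ there. The arrays $1$, $n$, $2^n$, $[a=b]$ and $[a\le b]$ have rational generating functions, so they are $\cK$-arrays. So is $[b=a^2]$, by Lemma~\ref{lem:theta}.

\begin{lemma}\label{lem:arrays}
The $\cK$-arrays are closed under rational linear combinations, pointwise products, partial sums $(n,m)\mapsto\sum_{j\le m}c(n,j)$, and substitutions $n\mapsto c(\ell(n))$, where $\ell$ is an affine map with coefficients in $\N$.
\end{lemma}

\begin{proof}
Linear combinations are clear. A partial sum divides the generating function by $1-y$, where $y$ is the variable belonging to $j$. For substitution, let $C$ be the generating function of $c$ and $\Gamma$ a small square contour around $0$. For small $x$,
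\[
\sum_nc(\ell(n))x^n=\frac1{(2\pi i)^k}\int_{\Gamma^k}C(\zeta)\Bigl(\sum_nx^n\zeta^{-\ell(n)}\Bigr)\frac{\mathrm d\zeta_1\cdots\mathrm d\zeta_k}{\zeta_1\cdots\zeta_k}.
\]
The inner sum is a monomial times a product of geometric series, and converges uniformly to a rational function. So Lemma~\ref{lem:local}(a) applies. In particular, we may permute or identify indices and add dummy ones. Lastly, $c(n)d(n')$ has generating function $C(x)D(x')$, and identifying $n'$ with $n$ gives the pointwise product.
\end{proof}

Nonlinear operations move information to larger indices. We allow for this with one extra index.

\begin{definition}
An array $c$ is \emph{$\cK$-definable} if there are a $\cK$-array $c^*$ and a polynomial $P$ over $\N$ such that $c(n)=c^*(n,N)$ whenever $N\ge P(n)$.
\end{definition}

\begin{lemma}\label{lem:definable}
Let $Q$ be a polynomial over $\N$.
\begin{enumerate}
\item The $\cK$-definable arrays are closed under the operations of Lemma~\ref{lem:arrays}, under substitution of polynomials over $\N$, and under sums $\sum_{j\le Q(n)}$.
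\item If $c$ is $\cK$-definable, so is $(n,j)\mapsto c(n)^j$.
\item If $c$ is $\cK$-definable and $c(n)\in\{0,1,\dots,Q(n)\}$ for all $n$, then $[c(n)=0]$ is $\cK$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operations of Lemma~\ref{lem:arrays} carry over because $P$ is monotone. Let $f(n)$ be one of $a^2$, $\max(a-b,0)$ and $\lfloor a/2\rfloor$, where $a$ and $b$ are among the indices $n$. Then $[j=f(n)]$ is a $\cK$-array, namely
\[
[j=a^2],\qquad[j+b=a]+[a+1\le b][j=0],\qquad[2j=a]+[2j+1=a]
\]
respectively. The $\cK$-array $\sum_{j\le N}c^*(n,j,N)[j=f(n)]$ equals $c(n,f(n))$ once $N\ge f(n)+P(n,f(n))$. So these three functions may be substituted. Since $ab=((a+b)^2-a^2-b^2)/2$, so may all polynomials over $\N$. Substituting $Q$ in a partial sum gives $\sum_{j\le Q(n)}$.

(b) Write $v=(n,N)$, and write $v^2$ for the vector of squares of the entries of $v$. Since $c^*(v)\prod_i[v'_i=v_i^2]$ is a $\cK$-array, the function $G(x,y)=\sum_vc^*(v)x^vy^{v^2}$ is in $\cK$ at the origin. So is $1/(1-wG(x,y))$. The coefficient of $w^jx^{jv}y^{jv^2}$ in the latter is the sum of $c^*(v^{(1)})\cdots c^*(v^{(j)})$ over all $j$-tuples with
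\[
\sum_rv^{(r)}=jv,\qquad\sum_r(v^{(r)})^2=jv^2 .
\]
These equations give $\sum_r(v^{(r)}-v)^2=0$, so every $v^{(r)}$ equals $v$. The coefficient is therefore $c^*(v)^j$. By (a) it is $\cK$-definable as an array in $(v,j)$. Now substitute $P(n)$ for $N$.

(c) The coefficients $\sigma(u,j)$ of $z^uy^j$ in $(1-z)^y=\exp(y\log(1-z))$ form a $\cK$-array, and
\[
[c(n)=0]=\sum_{u\le Q(n)}(-1)^u\binom{c(n)}u=\sum_{u\le Q(n)}\sum_{j\le u}\sigma(u,j)\,c(n)^j .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tcdef}
Every integer array in $\TC$ is $\cK$-definable.
\end{lemma}

\begin{proof}
Consider the relations $R$ for which $[R]$ is $\cK$-definable. By Lemma~\ref{lem:definable}(a), they include polynomial equations and inequalities and are closed under Boolean operations. Let $R(n,j)$ be one of them and $U$ a polynomial over $\N$. The count $s(n)=\sum_{j<U(n)}[R(n,j)]$ is $\cK$-definable. By Lemma~\ref{lem:definable}(c), so is $[s(n)=t]=[(s(n)-t)^2=0]$. Hence so are $[s(n)\ne0]$ and
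\[
[2s(n)>U(n)]=\sum_{t\le U(n)}[2t>U(n)]\,[s(n)=t].
\]
By Theorem~\ref{old:fom}, every $\TC$ relation is thus $\cK$-definable. This applies to the sign and the bits $b(n,j)$ of an integer array $c$ in $\TC$, and $|c(n)|=\sum_{j\le Q(n)}b(n,j)2^j$ for some polynomial $Q$.
\end{proof}

\begin{lemma}\label{lem:series}
If $c\colon\N\to\Z$ is $\cK$-definable and $l$ is a sufficiently large power of two, then $\sum_nc(n)z^{n^l}$ is in $\cK$ at $0$.
\end{lemma}

\begin{proof}
The identity $[N=n^{2l}]=\sum_{j\le N}[j=n^l][N=j^2]$ shows that $[N=n^l]$ is a $\cK$-array for every power of two $l$. For large $l$ we have $n^l\ge P(n)$ for all $n\ge2$. Then the $\cK$-array $\sum_{n\le N}[2\le n][N=n^l]\,c^*(n,N)$ has the required generating function, except for the terms $c(0)+c(1)z$, which we add.
\end{proof}

\subsection{The upper bound}

\begin{definition}
Let $\mathsf C$ be $\TC$ or $\NC$. A real analytic function $f$ is \emph{$\mathsf C$-approximable at $p$} if it extends holomorphically to a complex neighbourhood $W$ of $p$, and from $N$ in unary one can compute in $\mathsf C$ a polynomial map $f_N$ over $\Q$ with $|f-f_N|\le2^{-N}$ on $W$. Polynomials are given by full lists of coefficients.
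\end{definition}

\begin{lemma}\label{lem:upper}
The functions that are $\mathsf C$-approximable at every point of their domain form a closed class. In particular, quadrature functions are $\TC$-approximable.
\end{lemma}

\begin{proof}
All computations with polynomials below are in $\TC$ by Theorem~\ref{old:arith}. Polynomials and juxtaposition are trivial. For the reciprocal, truncate the geometric series about a nearby rational point.

For $f\circ g$ at $p$, take a closed ball of radius $2\delta$ about $g(p)$ inside the neighbourhood that belongs to $f$. Shrink the neighbourhood of $p$ so that $g$ maps it into the ball of radius $\delta$. As $f$ is Lipschitz on the larger ball, $f_{N+1}\circ g_{N+r}$ is within $2^{-N}$ of $f\circ g$ for a suitable constant $r$.

For $\IN f$ at $p$, cut $[0,1]$ into finitely many rational intervals $T$ so that a single family of approximations is valid on a complex neighbourhood of each $\{p\}\times T$. Integrate these polynomials over their intervals and add.
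\end{proof}

\begin{lemma}\label{lem:coeff}
If $f$ is $\TC$-approximable at a rational point, its Taylor coefficient of index $\alpha$ there can be computed within $2^{-N}$ in $\TC$ from $(\alpha,N)$. An entire function that is $\TC$-approximable at one real point is so at all real points.
\end{lemma}

\begin{proof}
Suppose $W$ contains the closed polydisc of radius $2^{-r}$ about the point. By Cauchy's estimate, the corresponding coefficient of $f_{N+r|\alpha|}$ has the required accuracy. For the second claim, move to a rational point of $W$. On any fixed bounded set, the Taylor polynomial of degree $N$ at that point has error $O(2^{-N})$, and it suffices to know its coefficients to $O(N)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
Lemmas \ref{lem:tcdef} and~\ref{lem:series} give the ``only if'' part. Conversely, by Lemmas \ref{lem:upper} and~\ref{lem:coeff} we can compute the coefficient of $z^{n^l}$ within $1/4$ in $\TC$, and then round it.
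\end{proof}

\subsection{From coefficients to digits}

Write $|a|\ge1$ for the binary length of $a\in\N$, and put $\nu_k(a)=2^{|a|^k}+a$. For $A\subseteq\N$, let $\varepsilon_A(a)$ be $-1$ if $a\in A$ and $1$ otherwise.

\begin{lemma}\label{lem:digits}
Let $e,k\ge1$ be integers, and let $c\colon\N\to\Z$ be $\cK$-definable with $|c(n)|\le2^{n^e+1}$. Suppose that $|2^{-n^e}c(n)-\varepsilon_A(a)|\le1/4$ whenever $n=\nu_k(a)$. Then a constant of $\cK$ encodes $A$, with $\lambda(a)\ge a$.
\end{lemma}

\begin{proof}
Choose $l>e$ by Lemma~\ref{lem:series}. For a large integer $s\ge5$, the number $\xi=\sum_mc(m)2^{-sm^l}$ is a constant of $\cK$. For $n=\nu_k(a)$ put $\lambda(a)=sn^l-n^e-1$, and consider the terms of $2^{\lambda(a)}\xi$. Since $m^l-(m-1)^l\ge m^e$ for $m\ge1$, the terms with $m<n$ are even integers, and a term with $m>n$ has modulus at most $2^{m^e-sm^e}\le16^{-m}$. The term with $m=n$ is within $1/8$ of $\varepsilon_A(a)/2$. So $2^{\lambda(a)}\xi$ is within $1/4$ of $\varepsilon_A(a)/2$ modulo $2$.
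\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $A\in\CH$. Put $c(n)=\varepsilon_A(a)2^n$ if $n=\nu_k(a)$, and $c(n)=0$ if $n$ is not of this form. For large $k$ this sequence is in $\TC$ by Theorem~\ref{old:scale}(b). Apply Lemmas \ref{lem:tcdef} and~\ref{lem:digits}.

Conversely, let a quadrature constant $\xi$ encode $A$. Lemma~\ref{lem:upper} gives rationals $\xi_N$, computable in $\TC$, with $|\xi-\xi_N|\le2^{-N}$. By Theorem~\ref{old:scale}(a), the set of $N$ for which $\lfloor2^N\xi_{N+3}\rfloor$ is odd lies in $\CH$. The function $\lambda$ reduces $A$ to this set.
\end{proof}

\section{Real primitive recursive functions}\label{sec:rpr}

After proving the upper bound, we turn a polynomial-space computation into a product of rotations, the product into a system of congruences, and the congruences into values of the parameters in \eqref{eq:u}. These values are exponentially large, whereas a constant can use $\Phi$ only on a compact set. The last step is therefore to recover the large values from the Taylor coefficients at the origin.

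\subsection{The upper bound}

\begin{lemma}\label{lem:nc}
Every real primitive recursive function is $\NC$-approximable at each point of its domain.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, only $\DR(f,g)$ needs attention. With the state $w=(v,t,h)$ the equation becomes $w'=V(w)$, where $V=(0,1,g)$ is $\NC$-approximable. Let $\phi(s,w)$ be its flow.

Fix $w_0\in\operatorname{dom}V$ and a closed polydisc of radius $2\rho$ about it on which the approximations $V_N$ are valid. They are uniformly bounded there. So there is $\delta>0$, independent of $N$, such that the flows of $V$ and $V_N$ are holomorphic and stay in the polydisc for complex $|s|\le2\delta$ and $|w-w_0|\le\rho$. By Gronwall's inequality they differ by $O(2^{-N})$. The flow of $V_N$ is
\[
\sum_j\frac{s^j}{j!}\,(V_N\cdot\nabla)^jw .
\]
By Cauchy's estimate, the terms with $j>N$ contribute $O(2^{-N})$ for $|s|\le\delta$. The other terms have degree at most $1+N\deg V_N$ in $w$. They are obtained from powers of the matrix of $V_N\cdot\nabla$, truncated to polynomials of that degree. This matrix has polynomial size, so its powers are computable in $\NC$ (Theorem~\ref{old:arith}). Thus $\phi$ is $\NC$-approximable at all real points near $(0,w_0)$.

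Now let $(v,t)$ be in the domain of $\DR(f,g)$. The trajectory from time $0$ to time $t$ is compact. So for a large integer $r$, the flow $\phi$ is approximable at $(t/r,w)$ for every $w$ on it. Near $(v,t)$, the function $\DR(f,g)$ is obtained by applying $\phi(t/r,\cdot)$ to $(v,0,f(v))$ a total of $r$ times and projecting. Lemma~\ref{lem:upper} finishes the proof.
\end{proof}

\subsection{From machines to congruences}

Let $R_0=I$ and $R_s=\exp(\pi X_s/4)$ for $s=1,2$. Then $R_1$ and $R_2$ are rotations through $\pi/4$ about the third and the first coordinate axis. Put $J=R_1^4=\operatorname{diag}(-1,-1,1)$. The next lemma is a form of Barrington's theorem~\cite{Bar}; compare \cite{CF} for polynomial space and \cite{CKP} for rotations.

\begin{lemma}\label{lem:word}
For $A\in\PSPACE$ there are a polynomial $d\ge1$ and a polynomial-time function $g$ with values in $\{0,1,2\}$ such that
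\[
R_{g(a,2^{d(|a|)}-1)}\cdots R_{g(a,1)}R_{g(a,0)}=J^{[a\in A]} .
\]
\end{lemma}

\begin{proof}
Membership in $A$ is expressed by polynomially many alternating Boolean quantifiers $\exists\forall\cdots\exists\forall$ in front of a polynomial-time predicate. It is therefore the value of a complete binary tree of NAND gates, of polynomial height, whose leaves are computable in polynomial time.

Let $S=R_1^2R_2^2$ and $T=R_1S$. Then $SJS^{-1}$ and $TJT^{-1}$ are half-turns about two axes that are perpendicular to the third coordinate axis and meet at the angle $\pi/4$. Their product is a quarter-turn about the third axis. Hence for bits $b$ and $c$,
\[
J^{1-bc}=J\,(SJ^bS^{-1}\,TJ^cT^{-1})^2 .
\]
The right-hand side consists of four powers $J^b$, $J^c$ and five constant factors. Since $R_s^8=I$, these constants and $J$ are words in $R_0,R_1,R_2$ of some common length $2^r$. Inductively give each node of height $h$ and value $b$ a word of length $2^{r+4h}$ with product $J^b$. To do so, write the nine factors as nine of sixteen blocks of equal length, and fill up with $R_0$. Any given letter of the word at the root is found by one descent in the tree.
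\end{proof}

A \emph{program} is a tuple $D=(M,H,K,T_1,T_2)$ of positive integers with $H\le M-2$, with $T_1\ne T_2$, and with $T_1,T_2<K\le M$. An integer $n$ with $0\le n<M$ is a \emph{hit of type $s$} if
\begin{equation}\label{eq:hit}
n(n-H)\equiv0\pmod M,\qquad n\equiv T_s\pmod K.
\end{equation}
Neither $0$ nor $M-1$ is a hit. Let $\Pi(D)$ be the product that has one factor $R_s$ for each hit of type $s$, larger hits standing further left. We adapt the reduction of Manders and Adleman~\cite{MA} so that it preserves the order of solutions.

\begin{lemma}\label{lem:program}
Let $A\in\PSPACE$ and $M_0\in\N$. From $a$ one can compute in polynomial time a program $D(a)$ with $M\ge M_0$ and $\Pi(D(a))=J^{[a\in A]}$.
\end{lemma}

\begin{proof}
Build a NAND circuit that computes $g(a,j)=o_1+2o_2$, with output bits $o_1,o_2$, from the bits of $j$. Introduce $0$--$1$ unknowns $b_1,\dots,b_m$. The first ones are the bits of $j$, most significant first. The rest are an output $z$ and a slack $z'$ for each gate. If the gate has inputs $y$ and $y'$, the equation $y+y'+2z+z'=3$ determines $z$ and $z'$ and forces $z=1-yy'$. Add the equation $o_1+2o_2=s$.

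Both sides of every equation lie in $[0,7]$. So we may combine the equations in base $8$ into a single one, $\sum_ib_iw_i=T_s$, with $w_i\ge0$. For $s=1,2$, it has exactly one solution beginning with $j$ if $g(a,j)=s$, and none otherwise. Let $K$ be a power of two exceeding $\sum_iw_i$, $T_1$, $T_2$ and $M_0$.

Let $p_i$ be the $i$th odd prime, $q_i$ its least power with $q_i\ge2K\cdot4^m$, and $M=q_1\cdots q_m$. Choose integers $r_i\in[4^{-i}q_i,\,2\cdot4^{-i}q_i]$ such that
\[
\theta_i:=r_iM/q_i\equiv w_i\pmod K,\qquad p_i\nmid r_i .
\]
This is possible because $M/q_i$ is odd, and the interval contains two consecutive members of each residue class modulo $K$, at most one of which is divisible by $p_i$. Put $H=\sum_i\theta_i$, so that $H\le2M/3\le M-2$.

We have $H\equiv\theta_i\pmod{q_i}$, so $p_i\nmid H$. Hence $q_i$ divides $n(n-H)$ exactly when $n\equiv0$ or $n\equiv\theta_i\pmod{q_i}$. By the Chinese remainder theorem, the solutions in $[0,M)$ of the first congruence in \eqref{eq:hit} are the sums $n=\sum_ib_i\theta_i$ with $b\in\{0,1\}^m$. Such a sum satisfies the second congruence exactly when $\sum_ib_iw_i=T_s$. Since $\theta_i>\sum_{i'>i}\theta_{i'}$, the sums increase with the lexicographic order of $b$. So the types of the hits, in increasing order, are the nonzero values of $g(a,0),g(a,1),\dots$ in this order.
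\end{proof}

\subsection{From congruences to the differential equation}

Let $I_0(\kappa)=\int_0^1e^{\kappa\cos2\pi t}\dd t=\sum_j(\kappa/2)^{2j}/j!^2$. For a program $D$, put $L=M-1$ and define $x(D)$ by
\begin{gather*}
x_0=\frac{\pi Le^{-M^3}}{4KI_0(M^{14})},\qquad x_1=M^3,\qquad x_2=M^{14},\\
x_3=\frac{2\pi L^2}M,\qquad x_4=-\frac{2\pi LH}M,\qquad x_5=\frac{2\pi L}K,\qquad x_{5+s}=-\frac{2\pi T_s}K .
\end{gather*}

\begin{lemma}\label{lem:pulses}
Uniformly over all programs, $Y(1,x(D))=\Pi(D)+O(1/M)$ and $x_0e^{x_1+x_2}=O(M^8)$.
\end{lemma}

\begin{proof}
In the variable $\tau=Lt\in[0,L]$ we have $u_s(t)\dd t=\frac\pi4\gamma(\tau)\beta(\tau-T_s)\dd\tau$, where
\[
\gamma(\tau)=\exp\Bigl(M^3\Bigl(\cos\frac{2\pi\tau(\tau-H)}M-1\Bigr)\Bigr),\qquad
\beta(\tau)=\frac{\exp(M^{14}\cos(2\pi\tau/K))}{KI_0(M^{14})} .
\]
We use the inequalities $8\operatorname{dist}(y,\Z)^2\le1-\cos2\pi y\le2\pi^2y^2$.

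The function $\beta$ has period $K$ and integral $1$ over a period. It is at least $e^{-2\pi^2}\beta(0)$ on $[0,M^{-7}]$, so $\beta(0)=O(M^7)$. This gives the second claim, because $x_0e^{x_1+x_2}=\pi L\beta(0)/4$. Put $\eta=M^{-5}$. At distance at least $\eta$ from $K\Z$,
\[
\beta(\tau)\le\beta(0)\exp(-8M^{14}\eta^2/K^2)=O(M^7e^{-8M^2}).
\]

On $[0,L]$ we have $0<\gamma\le1$ and $|\gamma'|\le4\pi M^3$. At an integer $n$, the value of $\gamma$ is $1$ if $M$ divides $n(n-H)$, and at most $e^{-8M}$ otherwise. So within distance $\eta$ of an integer $n\equiv T_s\pmod K$, it differs from $[n\text{ is a hit}]$ by $O(M^{-2})$. There are at most $M$ such integers in $[0,L]$.

Let $\tilde\beta$ be the restriction of $\beta$ to $[-\eta,\eta]$, scaled to have integral $1$. The estimates above give
\[
\int_0^L\Bigl|\gamma(\tau)\beta(\tau-T_s)-\sum_{n\text{ hit of type }s}\tilde\beta(\tau-n)\Bigr|\dd\tau=O(1/M).
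\]
Let $\tilde Y$ solve the system in which these sums replace $\gamma(\tau)\beta(\tau-T_s)$. The pulses $\tilde\beta(\tau-n)$ have disjoint supports inside $[0,L]$, and each multiplies $\tilde Y$ by exactly $R_s$. So the final value of $\tilde Y$ is $\Pi(D)$. If $\Omega$ and $\tilde\Omega$ are the two coefficient matrices, then $(\tilde Y^{-1}Y)'=\tilde Y^{-1}(\Omega-\tilde\Omega)Y$. As $Y$ and $\tilde Y$ are orthogonal, their final values differ by at most $\int\|\Omega-\tilde\Omega\|=O(1/M)$.
\end{proof}

Write $\Phi(x)=\sum_{\alpha\in\N^8}\varphi_\alpha x^\alpha$. The obvious bound for $\Phi$ on a complex polydisc is triply exponential in the radius, which is too weak to justify a truncation by total degree. We truncate three groups of variables at three different orders instead. Let
\[
\Lambda_B=\{\alpha\in\N^8\mid\alpha_0<B^2,\ \ \alpha_1+\alpha_2<B^4,\ \ \alpha_3+\dots+\alpha_7<B^6\}.
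\]

\begin{lemma}\label{lem:truncate}
Let $B$ be a positive integer, and let $x\in\R^8$ satisfy $x_0,x_1,x_2\ge0$ and
\[
x_0e^{x_1+x_2}\le B,\qquad x_1+x_2\le B,\qquad|x_3|+\dots+|x_7|\le B.
\]
Then $\Phi(x)-\sum_{\alpha\in\Lambda_B}\varphi_\alpha x^\alpha$ tends to $0$ as $B\to\infty$, uniformly in such $x$.
\end{lemma}

\begin{proof}
Consider the entire function
\[
G(z_1,z_2,z_3)=\Phi(z_1x_0,\;z_2x_1,z_2x_2,\;z_3x_3,\dots,z_3x_7)=\sum_{k,l,m}G_{klm}z_1^kz_2^lz_3^m .
\]
Put $G_{kl}=\sum_mG_{klm}$ and $G_k=\sum_lG_{kl}$, so that $\Phi(x)=\sum_kG_k$. For $t\in[0,1]$, the coefficients \eqref{eq:u} at the scaled parameters have modulus at most $2B$ in each of the following cases:
\begin{itemize}
\item $|z_1|=2$ and $z_2=z_3=1$;
\item $|z_1|=e^{-B}$, $|z_2|=2$ and $z_3=1$;
\item $|z_1|=1$, $|z_2|=e^{-2B}$ and $|z_3|=2$ (here the cosines have modulus at most $e^{2B}$).
\end{itemize}
In each case $|G|\le e^{4B}$ by Gronwall's inequality. Cauchy's estimates give, respectively,
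\[
|G_k|\le e^{4B}2^{-k},\qquad|G_{kl}|\le e^{4B+kB}2^{-l},\qquad|G_{klm}|\le e^{4B+2lB}2^{-m}.
\]
Discard first the terms with $k\ge B^2$, then those with $l\ge B^4$, and then those with $m\ge B^6$. The total error is at most
\[
2e^{4B}\bigl(2^{-B^2}+B^2e^{B^3}2^{-B^4}+B^6e^{2B^5}2^{-B^6}\bigr),
\]
which tends to $0$.
\end{proof}

Lemma~\ref{lem:digits} needs integers, so that the digits for one input do not disturb those for later ones.

\begin{lemma}\label{lem:integer}
The numbers $C(\alpha)=(2|\alpha|)!\,\alpha!\,\varphi_\alpha$ are integers. There is an integer array $w(\alpha,D)$ in $\TC$, vanishing unless $\alpha\in\Lambda_{M^{15}}$, such that $z(D)=\sum_\alpha C(\alpha)w(\alpha,D)$ satisfies
\[
\bigl|2^{-M^{105}}z(D)-\Pi(D)_{11}\bigr|\le\tfrac14
\]
for all programs with $M$ at least some constant $M_0$.
\end{lemma}

\begin{proof}
At $x=0$, the derivative $\partial_x^\alpha u_s$ vanishes for $\alpha=0$. Otherwise it is an integer polynomial in $t$ of degree at most $2|\alpha|-2$. The integer combinations of the $t^j/j!$ form a ring closed under $\int_0^t$. Differentiate \eqref{eq:frenet} by Leibniz's rule. By induction on $|\alpha|$, the entries of $\partial_x^\alpha Y(t,0)$ lie in this ring and have degree at most $2|\alpha|$. Setting $t=1$ gives the first claim.

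Put $B=M^{15}$, so that $M^{105}=B^7$. For a program $D$ and $\alpha\in\Lambda_B$, let $w(\alpha,D)$ be an integer within distance $1$ of
\[
\frac{2^{B^7}\,x(D)^\alpha}{(2|\alpha|)!\,\alpha!},
\]
and let $w$ be $0$ elsewhere. The entries of $x(D)$ are $O(B)$, and $|\alpha|<3B^6$, so it suffices to know these entries to $O(B^7)$ bits. By Theorem~\ref{old:arith}, such a $w$ can be computed in $\TC$. (Recall that $D$ is given in unary here.)

Since $\Phi$ is entire, the $\varphi_\alpha$ are bounded, and so $\sum_{\alpha\in\Lambda_B}|C(\alpha)|=2^{O(B^6\log B)}$. Thus $2^{-B^7}z(D)$ differs from $\sum_{\alpha\in\Lambda_B}\varphi_\alpha x(D)^\alpha$ by $o(1)$ as $M\to\infty$. For large $M$, the point $x(D)$ meets the hypotheses of Lemma~\ref{lem:truncate}. That lemma and Lemma~\ref{lem:pulses} give the result.
\end{proof}

\subsection{A constant with complete digits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
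The ``only if'' part is proved as for (b), with Lemma~\ref{lem:nc} in place of Lemma~\ref{lem:upper}.

For the converse, regard the entire function $\Phi$ as a map $\R^{16}\to\R^2$. It is real primitive recursive, as we see by splitting \eqref{eq:u} and \eqref{eq:frenet} into real and imaginary parts. Let $\cK$ be the least closed class containing it. Then $\varphi_\alpha$ is a $\cK$-array, so $C(\alpha)$ and $z(D)$ are $\cK$-definable by Lemmas \ref{lem:definable} and~\ref{lem:tcdef}.

Given $A\in\PSPACE$, take $D(a)$ from Lemma~\ref{lem:program}, with $M_0$ from Lemma~\ref{lem:integer}. Then $\Pi(D(a))_{11}=\varepsilon_A(a)$. By Theorem~\ref{old:scale}(b), for large $k$ the entries of $D(a)$ are at most $\nu_k(a)$, and the relation
\[
R(n,D)\iff n=\nu_k(a)\text{ and }D=D(a)\text{ for some }a
\]
is in $\TC$. So the integer sequence
\[
c(n)=\sum_{D\in\{0,\dots,n\}^5}[R(n,D)]\;2^{\,n^{105}-M^{105}}\,z(D)
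\]
is $\cK$-definable. By Lemma~\ref{lem:integer}, it satisfies the hypotheses of Lemma~\ref{lem:digits} with $e=105$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $A$ be $\NP$-complete. For large $k$, the sequence $[n\in\nu_k(A)]$ is in $\TC$. By Theorem~\ref{thm:tc}, $\sum_{a\in A}2^{-s\nu_k(a)^l}$ is a quadrature constant for suitable $l$ and $s\ge2$. Its digit set is $\{s\nu_k(a)^l\mid a\in A\}$, which is $\NP$-complete.

Next let $\xi$ be the constant just constructed for a $\PSPACE$-complete set. Its digit set is $\PSPACE$-hard. Given $N$, put $N'=\lambda(N)\ge N$, and let $r$ be the approximation of $\xi$ within $2^{-N'-3}$ from Lemma~\ref{lem:nc}. Then $\lfloor2^{N'}r\rfloor=\lfloor2^{N'}\xi\rfloor$, and hence $\lfloor2^Nr\rfloor=\lfloor2^N\xi\rfloor$. So the digit set is in $\PSPACE$ by Theorem~\ref{old:scale}(a).
\end{proof}

\subsection{An equation that integrals do not solve}

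\begin{proof}[Proof of Theorem~\ref{thm:frenet}]
Suppose that $\Phi$ is $\TC$-approximable at some point. By Lemma~\ref{lem:coeff} and rounding, the integer array $C(\alpha)$ is in $\TC$, and therefore so is $z(D)$. With $D$ in binary, the set $\{D\mid z(D)<0\}$ is then in $\CH$. Every set in $\PSPACE$ reduces to it by Lemmas \ref{lem:program} and~\ref{lem:integer}, contrary to the assumption. So $\Phi$ is nowhere $\TC$-approximable, and the first claim follows from Lemma~\ref{lem:upper}.

For the second claim, note that the holomorphic extension of a quadrature function is in $\cQ$ at each real point of its domain. This follows by induction on its construction, using Lemma~\ref{lem:local}(a). So Lemma~\ref{lem:local}(b) applies to real functions too. Call $x^0\in\R^8$ \emph{generic} if every quadrature function that vanishes at $x^0$ vanishes near $x^0$. Almost every point is generic, because $\cQ$ is countable and its members are analytic.

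Suppose that the claim fails at a generic $x^0$. Then there are $t_0\in\Q$, $c^0\in\R^k$ and a matrix function $f(t,x,c)$, in $\cQ$ at $(t_0,x^0,c^0)$, such that $f(\cdot,x^0,c^0)$ is a fundamental matrix near $t_0$. Choose these with $k$ minimal, and put
\[
G=\partial_tf-(u_1X_1+u_2X_2)f .
\]

Assume $k>0$. If all derivatives $\partial_t^j\partial_c^\alpha G$ vanish at $(t_0,x^0,c^0)$, we may replace $c$ by a rational vector close to $c^0$. Otherwise take a nonzero such derivative of an entry of $G$, with $|\alpha|$ minimal. We have $\alpha\ne0$, since $G(\cdot,x^0,c^0)=0$. Omit one differentiation, say by $c_i$, and set $t=t_0$. This gives a function $h(x,c)$ that is in $\cQ$ at $(x^0,c^0)$ and satisfies $h=0\ne\partial h/\partial c_i$ there. Solve $h=0$ for $c_i$ and substitute the result in $f$. Both cases contradict the minimality of $k$.

So $k=0$. Each $\partial_t^jG(t_0,\cdot)$ vanishes at $x^0$, and hence near it. Thus all Taylor coefficients of $G$ at $(t_0,x^0)$ are zero. Near this point, the entire function $\Psi(t,x)=Y(t,x)Y(t_0,x)^{-1}$ therefore equals $f(t,x)f(t_0,x)^{-1}$. By Lemmas \ref{lem:upper} and~\ref{lem:coeff}, $\Psi$ is $\TC$-approximable everywhere. Then so is $Y(1,x)=\Psi(1,x)\Psi(0,x)^{\mathsf T}$, which we have excluded.
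\end{proof}

\section{Related works and open problems}\label{sec:related}

\subsection{Differential equations and complexity classes}

Polynomial differential equations characterize polynomial time when the length of the trajectory is bounded~\cite{BGP}. There are related characterizations of polynomial space~\cite{BGGP}; see also~\cite{Bou}. The counting hierarchy has been described by discrete differential equations~\cite{AS}. In Theorem~\ref{thm:main} the trajectories are continuous and do not depend on an input, and all instances of the problem are stored in one number.

In computable analysis, a polynomial-time computable Lipschitz equation can have a $\PSPACE$-hard solution~\cite{KawL}, and a $C^k$ equation can have a $\CH$-hard one~\cite{KORZ}. There the right-hand side is tailored to a Turing machine and the precision is given in unary. With unary precision, analytic equations are solvable in polynomial time, so the hardness found here shows only when the position of a digit is given in binary. Our upper bounds use standard power series methods, with Carleman's linearization in Lemma~\ref{lem:nc}; see \cite{KO,Jer} for small complexity classes in analysis. The main new part of our results is the lower bounds.

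\subsection{Numbers defined by integrals}

Real algebraic numbers are quadrature constants by Lemma~\ref{lem:local}(b). Je\v r\'abek~\cite{Jer} showed that their digits are in $\TC$. Upper bounds for the complexity of periods are given in~\cite{Yos,TZ}, and Kaiser~\cite{Kai} studies another countable system of numbers generated by integration. Quadrature constants differ from periods in that an integral may be substituted into an integrand, even into its denominator. Lemmas \ref{lem:theta} and~\ref{lem:definable}(b) depend on this.

Diophantine conditions were encoded in power series by Adler~\cite{Adl} and by Denef and Lipshitz~\cite{DL}, to prove undecidability for partial differential equations. The integral in Lemma~\ref{lem:arrays} is a variant of Hadamard's, and counting solutions by integrating theta functions is the starting point of the circle method. The convexity argument in Lemma~\ref{lem:definable}(b) is familiar from Behrend's construction of progression-free sets.

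\subsection{Open problems}

Theorem~\ref{thm:main} says which sets are encoded. It gives no criterion for a particular function to be real primitive recursive. A step towards one would be an analogue of Theorem~\ref{thm:tc}.

\begin{openproblem}
Determine the integer sequences $c$ for which some series $\sum_nc(n)z^{n^l}$ is real primitive recursive near $0$. By our results, they form a class between $\TC$ and $\NC$.
\end{openproblem}

Our constants integrate a solution over its parameters, which a single run of Shannon's machine does not do.

\begin{openproblem}
Is there a polynomial initial value problem with rational data whose solution at time $1$ has a $\PSPACE$-hard digit set?
\end{openproblem}

\begin{small}
\begin{thebibliography}{99}
\bibitem{Adl} A.~Adler. Some recursively unsolvable problems in analysis. \emph{Proc. Amer. Math. Soc.} 22 (1969), 523--526.
\bibitem{All} E.~Allender. The permanent requires large uniform threshold circuits. \emph{Chicago J. Theoret. Comput. Sci.} (1999), Article~7.
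\bibitem{ABDP} E.~Allender, N.~Balaji, S.~Datta and R.~Pratap. On the complexity of algebraic numbers, and the bit-complexity of straight-line programs. \emph{Computability} 12 (2023), 145--173.
\bibitem{AS} M.~Antonelli and E.~Skapinakis. Towards a characterization of counting and alternating classes via discrete ordinary differential equations. arXiv:2608.05431.
\bibitem{Bar} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathsf{NC}^1$. \emph{J. Comput. System Sci.} 38 (1989), 150--164.
\bibitem{BIS} D.~A.~M. Barrington, N.~Immerman and H.~Straubing. On uniformity within $\mathsf{NC}^1$. \emph{J. Comput. System Sci.} 41 (1990), 274--306.
\bibitem{BB} J.~M. Borwein and P.~B. Borwein. \emph{Pi and the AGM}. Wiley, 1987.
\bibitem{Bou} O.~Bournez. One polynomial field for every Euler step and the flow: polynomial dynamics for P and PSPACE. arXiv:2610.40025.
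\bibitem{BGGP} O.~Bournez, R.~Gozzi, D.~S. Gra\c ca and A.~Pouly. A continuous characterization of PSPACE using polynomial ordinary differential equations. \emph{J. Complexity} 77 (2023), 101755.
\bibitem{BGP} O.~Bournez, D.~S. Gra\c ca and A.~Pouly. Polynomial time corresponds to solutions of polynomial ordinary differential equations of polynomial length. \emph{J. ACM} 64(6) (2017).
\bibitem{BH} O.~Bournez and E.~Hainry. Elementarily computable functions over the real numbers and $\R$-sub-recursive functions. \emph{Theoret. Comput. Sci.} 348 (2005), 130--147.
\bibitem{CF} J.-Y. Cai and M.~Furst. PSPACE survives constant-width bottlenecks. \emph{Internat. J. Found. Comput. Sci.} 2 (1991), 67--76.
\bibitem{CMC} M.~L. Campagnolo, C.~Moore and J.~F. Costa. An analog characterization of the Grzegorczyk hierarchy. \emph{J. Complexity} 18 (2002), 977--1000.
\bibitem{Coo} S.~A. Cook. A taxonomy of problems with fast parallel algorithms. \emph{Inform. and Control} 64 (1985), 2--22.
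\bibitem{CKP} A.~Cosentino, R.~Kothari and A.~Paetznick. Dequantizing read-once quantum formulas. arXiv:1304.5164.
\bibitem{DP} S.~Datta and R.~Pratap. Computing bits of algebraic numbers. In \emph{Proc. TAMC 2012}. arXiv:1112.4295.
\bibitem{DL} J.~Denef and L.~Lipshitz. Power series solutions of algebraic differential equations. \emph{Math. Ann.} 267 (1984), 213--238.
\bibitem{HAB} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65 (2002), 695--716.
\bibitem{Imm} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.
\bibitem{Jer} E.~Je\v r\'abek. Root finding with threshold circuits. \emph{Theoret. Comput. Sci.} 462 (2012), 59--69.
\bibitem{Kai} T.~Kaiser. Periods, power series, and integrated algebraic numbers. arXiv:2211.01269.
\bibitem{Kaw} A.~Kawamura. Differential recursion and differentially algebraic functions. Preprint, arXiv, April 2007. Revised as: Differential recursion, \emph{ACM Trans. Comput. Log.} 10(3) (2009).
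\bibitem{KawL} A.~Kawamura. Lipschitz continuous ordinary differential equations are polynomial-space complete. \emph{Comput. Complexity} 19 (2010), 305--332.
\bibitem{KO} A.~Kawamura and H.~Ota. Small complexity classes for computable analysis. In \emph{Proc. MFCS 2014}.
\bibitem{KORZ} A.~Kawamura, H.~Ota, C.~R\"osnick and M.~Ziegler. Computational complexity of smooth differential equations. \emph{Log. Methods Comput. Sci.} 10(1) (2014).
\bibitem{MA} K.~L. Manders and L.~Adleman. NP-complete decision problems for binary quadratics. \emph{J. Comput. System Sci.} 16 (1978), 168--184.
\bibitem{Moo} C.~Moore. Recursion theory on the reals and continuous-time computation. \emph{Theoret. Comput. Sci.} 162 (1996), 23--44.
\bibitem{PS} I.~Parberry and G.~Schnitger. Parallel computation with threshold functions. \emph{J. Comput. System Sci.} 36 (1988), 278--302.
\bibitem{Sha} C.~E. Shannon. Mathematical theory of the differential analyzer. \emph{J. Math. Phys. MIT} 20 (1941), 337--354.
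\bibitem{TZ} K.~Tent and M.~Ziegler. Low functions of reals. arXiv:0903.1384.
\bibitem{WW} E.~T. Whittaker and G.~N. Watson. \emph{A Course of Modern Analysis}, 4th edition. Cambridge University Press, 1927.
\bibitem{Yos} M.~Yoshinaga. Periods and elementary real numbers. arXiv:0805.0349.
\end{thebibliography}
\end{small}

\appendix

\section{Old results}\label{sec:old}

Uniform $\TC$ coincides with first-order logic with majority quantifiers~\cite{BIS}, and the bit predicate of that logic is definable from addition and multiplication~\cite[Section~1.2]{Imm}. For unary inputs this gives the following.

\begin{theorem}\label{old:fom}
Every $\TC$ relation on $\N^k$ is defined by a formula built from polynomial equations and inequalities by Boolean connectives and the quantifiers ``for some $j<U$'' and ``for more than half of the $j<U$'', where $U=n_1+\dots+n_k+k$.
\end{theorem}

The first sentence of the next theorem is from~\cite{HAB}. The second is a standard consequence, by Kronecker substitution and by truncating series. For the third see~\cite{Coo}.

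\begin{theorem}\label{old:arith}
Iterated addition, iterated multiplication and division with remainder of binary integers are in $\TC$. So are iterated products and composition of polynomials over $\Q$ in a fixed number of variables, and approximation of $\pi$, $e^n$ and $I_0(n)$ within $2^{-N}$ for unary $n$ and $N$. Powers of rational matrices, with unary exponent, are computable in $\NC$.
\end{theorem}

The classes $\TC$ and $\CH$ are recognized by threshold Turing machines with a constant number of thresholds, in logarithmic and in polynomial time respectively~\cite{PS,All}. Also, $\NC$ is contained in polylogarithmic space. The usual padding argument gives the following.

\begin{theorem}\label{old:scale}
\begin{enumerate}
\item A relation on $\N^k$ that is in $\TC$ (respectively $\NC$) for unary arguments is in $\CH$ (respectively $\PSPACE$) for binary arguments.
\item Let $D\colon\N\to\N^r$ be computable in polynomial time, or be the characteristic function of a set in $\CH$. For large $k$, the entries of $D(a)$ are at most $\nu_k(a)$ for all $a\ge2$, and $\{(\nu_k(a),D(a))\mid a\in\N\}$ is a $\TC$ relation.
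\end{enumerate}
\end{theorem}

To have the bound in (b) for $a=0,1$ as well, we count these two numbers as having length $|a|=2$ throughout the paper.

Finally we recall Jacobi's formulas; see \cite[Chapters 21 and 22]{WW} and \cite[Chapter~2]{BB}. Equation \eqref{eq:jacobi} is the integrated form of the identity that expresses his zeta function as a logarithmic derivative.

\begin{theorem}\label{old:jacobi}
For $0<m<1$ let $\Delta(\psi,m)=(1-m\sin^2\psi)^{1/2}$ and
\[
F(\varphi,m)=\int_0^\varphi\frac{\mathrm d\psi}{\Delta(\psi,m)},\qquad
E(\varphi,m)=\int_0^\varphi\Delta(\psi,m)\dd\psi .
\]
Let $F_0(m)$ and $E_0(m)$ be their values at $\varphi=\pi/2$. Put $q=\exp(-\pi F_0(1-m)/F_0(m))$ and $\vartheta(v,q)=\sum_{n\in\Z}(-1)^nq^{n^2}e^{2inv}$. Then
\begin{equation}\label{eq:nome}
\frac{\mathrm d\log q}{\mathrm dm}=\frac{\pi^2}{4m(1-m)F_0^2},\qquad\lim_{m\to0}\frac qm=\frac1{16},
\end{equation}
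and
\begin{equation}\label{eq:jacobi}
\vartheta\Bigl(\frac{\pi F(\varphi,m)}{2F_0},q\Bigr)
=(1-m)^{1/4}\Bigl(\frac{2F_0}\pi\Bigr)^{1/2}
\exp\int_0^\varphi\frac{E(\psi,m)-E_0F(\psi,m)/F_0}{\Delta(\psi,m)}\dd\psi .
\end{equation}
\end{theorem}

\end{document}
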